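\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,enumitem}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Pj}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\sT}{\mathscr T}
\newcommand{\sA}{\mathscr A}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\gr}{gr}
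\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.6em}
\title{Sharp asymptotics in the homogeneous Arveson--Douglas theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The homogeneous Arveson--Douglas theorem gives upper bounds for the
defects and commutators of a graded quotient of the Drury--Arveson
shift. We determine their actual size for every homogeneous submodule
of finite multiplicity, with arbitrary singularities and nonreduced
structure. The rescaled degreewise norms converge, and we identify the
limit, which is the optimal asymptotic constant. The singular values of
the quotient commutators obey an explicit Weyl law. For the commutator
of the submodule projection with the shift, we find the exact order of
the singular values and hence the exact Schatten range. When the
quotient has positive rank, this range is strictly larger than the
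dimension predicts, and its endpoint can be a nonintegral rational
number.

The proof has three steps. We compare the degree blocks with Fock-space
models attached to limits of the rescaled module. We then compute traces
from the generic tangent cones. Lastly, we estimate the defect from both
sides by the derivative of the Gauss map of the module.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{The problem and the main theorem}
Fix $m\ge2$ and $r\ge1$, and put $d=m-1$ and $R=\C[z_1,\ldots,z_m]$.
Let $M\subset R\otimes\C^r$ be a homogeneous submodule whose quotient
$T$ has support dimension $\delta\ge1$. Denote by $P$ the projection of
the Drury--Arveson space $H^2_m\otimes\C^r$ onto $\overline M$, and put
$Q=M^\perp=\bigoplus Q_n$. With $Z_j$ the coordinate multipliers, set
\[
 S_j=P^\perp Z_j|_Q,\qquad B_j=[P,Z_j]=PZ_jP^\perp,\qquad
 A=\sum_jB_j^*B_j,\qquad A_n=A|_{Q_n},
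\]
and let $B$ be the column $(B_j)_j$. The homogeneous Arveson--Douglas
conjecture was recently proved by Ding, Fang and Tang \cite{DFT} and by
Bruce and Dor-On \cite{BD}. In the form of \cite[Theorem A]{DFT}, it
asserts that
\begin{equation}\label{eq:known}
 \|A_n\|\le\frac{C_M}{n+1},\qquad
 [S_i^*,S_j]\in\cS_{\delta,\infty},\qquad B\in\cS_{2\delta,\infty}.
\end{equation}
These are upper bounds with unspecified constants. We replace each of
them by a statement that is sharp for the given module. Each statement
uses its own geometric datum. Write $\sT$ for the coherent sheaf of $T$
on $\Pj=\Pj^d$, and represent points of $\Pj$ by unit vectors.

\emph{Limit modules.} For $g\in U(m)$ and $t>0$ put
\[
 M^{g,t}=\{f(g(tw,z_m)):f\in M\},\qquad w=(w_1,\ldots,w_d).
\]
We write $(g_\nu,t_\nu)\to(g,L)$ if $g_\nu\to g$, $t_\nu\to0$, the
modules $M^{g_\nu,t_\nu}$ converge in each degree to a homogeneous
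module $\widehat L$, and $L=\widehat L|_{z_m=1}\subset\C[w]^r$. Let
$\Lambda(M)$ be the set of all such pairs $(g,L)$. Let $\cF$ be the
$\C^r$-valued Fock space on $\C^d$, in which $\|w^\alpha\|^2=\alpha!$,
and let $P_L$ project $\cF$ onto $\overline L$. We will see that the
commutators $b_k=[P_L,w_k]$, defined as forms on polynomials, are
bounded.

\emph{Generic tangent cones.} For fixed $g$, the limit as $t\to0$ is the
tangent cone of $M$ at $x=g(0,1)$. It is spanned by the lowest-order
forms of the polynomials $f(g(w,1))$, $f\in M$. Let $V$ be the union of
the $(\delta-1)$-dimensional components of the support of $\sT$. At a
general point $x\in V$, choose $g$ so that its first $\delta-1$ columns
span the tangent space of $V$, and split $w=(w',w'')$ accordingly. The
tangent cone is then $\C[w']\otimes L_x$, with $L_x\subset\C[w'']^r$
graded and of finite codimension (Lemma~\ref{lem:generic}). Let $N_j(x)$
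be the compression of multiplication by $\sum_{k=\delta}^dg_{jk}w_k$ to
the finite-dimensional Fock complement $L_x^\perp$. Define the matrices
\[
 C_{ij}(x)=\sum_{k<\delta}\bar g_{ik}g_{jk}\,I+[N_i(x)^*,N_j(x)],\qquad
 A(x)=(m-\delta)I-\sum_j[N_j(x)^*,N_j(x)].
\]

\emph{The Gauss map.} Let $W\subset\Pj$ be the locus where $\sT$ is not
locally free. Put $\kappa=1+\dim W$, with $\kappa=0$ if $W$ is empty.
Off $W$, the spaces $\{f(x):f\in M\}\subset\C^r$ form a holomorphic
subbundle. Let $G(x)$ be the orthogonal projection onto its fiber,
regarded as a function homogeneous of degree zero on $\C^m$. For $|x|=1$
put
\[
 \Theta(x)=\sum_{j=1}^m(\dbar_jG)^*\,\dbar_jG,\qquad
 \gamma(x)=(\tr\Theta(x))^{1/2}.
\]
For a nonzero scalar ideal, $\gamma=0$ and $\kappa=\delta$.

\begin{mainthm}\label{thm:A}
The following hold for every homogeneous submodule $M$ as above.
\begin{enumerate}
\item The sequence $(n+1)\|A_n\|$ converges, and its limit is
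\[
 c(M)=\sup_{(g,L)\in\Lambda(M)}\Big\|\sum_{k=1}^db_k^*b_k\Big\|.
\]
The spectrum of $(n+1)A_n$ converges in the Hausdorff metric to the
closure of the union of the spectra of $\sum_kb_k^*b_k|_{L^\perp}$. The
sequences $(n+1)\|[S_i^*,S_j]|_{Q_n}\|$ also converge. If
$W\ne\emptyset$ then $c(M)>0$, and if $W=\emptyset$ then
\[
 (n+1)^2\|A_n\|\longrightarrow\max_{x\in\Pj}\|\Theta(x)\|.
\]
\item The singular values satisfy
\begin{align*}
 \lim_{k\to\infty}k\,s_k([S_i^*,S_j])^\delta
 &=\frac1{\delta\pi^{\delta-1}}\int_V\Tr|C_{ij}(x)|^\delta\,d\vol(x),\\
 \lim_{k\to\infty}k\,s_k(B)^{2\delta}
 &=\frac1{\delta\pi^{\delta-1}}\int_V\Tr A(x)^\delta\,d\vol(x).
\end{align*}
\item If $\cN(t)=\#\{k:s_k(B)>t\}$, then for $0<t\le1$
\begin{equation}\label{eq:count}
 1+\cN(t)\asymp\Psi(t):=t^{-2\kappa}
   +t^{-m}\int_{\Pj}\min(\gamma,1/t)^m\,d\sigma .
\end{equation}
\end{enumerate}
\end{mainthm}

Here $\vol$ is Fubini--Study volume, normalized so that a line has area
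$\pi$, and $\sigma$ is the invariant probability measure on $\Pj$.

\begin{corollary}[Exact Schatten ranges]\label{cor:range}
Let $p>0$.
\begin{enumerate}
\item If $G$ is constant, then $B\in\cS_p$ if and only if $p>2\kappa$.
Otherwise $B\in\cS_p$ if and only if
\[
 p>\max(2\kappa,m)\quad\text{and}\quad
 \int_{\Pj}(1+\gamma)^{2m-p}\,d\sigma<\infty .
\]
The critical exponent is rational, and always $B\in\cS_{2m-2,\infty}$.
\item All the commutators $[S_i^*,S_j]$ lie in $\cS_p$ if and only if
$p>\delta$, with one exception. If $\delta=1$ and each stalk of $\sT$ is
annihilated by the maximal ideal, they lie in every $\cS_p$.
\end{enumerate}
\end{corollary}

Thus the exponent $2\delta$ in \eqref{eq:known} is never optimal when
$T$ has positive rank. For the module generated by
$(z_1z_3^{k-1},z_2^k)$ in three variables, $k\ge3$, it equals $6$, while
the true exponent is $4-2/k$. Logarithmic factors also occur. In
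Section~\ref{sec:examples} we show that the row version of $c(M)$
detects smoothness, and that for a hypersurface it is the largest
multiplicity of a point.

The first bound in \eqref{eq:known} is an input to our proof. We do not
determine the largest value of $c(M)$ among modules with prescribed
degrees. When $\delta=m$ the second limit in (ii) is zero, and (iii)
gives the order of $s_k(B)$ but no leading coefficient.

\subsection{Historical developments}
The conjecture goes back to Arveson \cite{Arveson}, and the role of the
dimension to Douglas \cite{Douglas}. Guo and Wang \cite{GuoWang} treated
principal ideals and low dimensions. Engli\v s and Eschmeier \cite{EE}
treated varieties smooth away from the origin by means of the Toeplitz
calculus of Boutet de Monvel and Guillemin \cite{BG}. That calculus
contains spectral asymptotics in the smooth case; for the ball itself,
see also the Dixmier trace formula in \cite{EGZ}. It does not cover
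singular or nonreduced supports.

The general proofs \cite{DFT,BD} use compactness and do not evaluate the
constant. Several examples in \cite{DFT} show that the rate $1/n$ and
the weak endpoint cannot be improved for all modules at once. The sequel
\cite{DFT2} proves the strict ranges $p>\delta$ and $p>2\delta$ without
homogeneity; it does not sharpen \eqref{eq:known} for graded modules.

Limits of translated ideals in Fock space are due in this context to
Bruce and Dor-On, who use them in an argument by contradiction. We use
their uniqueness theorem and the division theorem of \cite{DFT} to
identify the limit operators. Computing norms from such limits is the
limit-operator method \cite{RRS}, and the cutoff argument below is the
IMS localization of Schr\"odinger theory.

\subsection{The proof in three steps}
Let $H_n$ be the degree-$n$ part of $H^2_m\otimes\C^r$, and let
$\beta_j$ act on $H_n$ as $\sqrt{n+1}\,B_j$. Let $\sA$ be the span of
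the degree-preserving words in $P,Z_j,Z_j^*,\beta_j,\beta_j^*$. For
$X\in\sA$ write $X_n=X|_{H_n}$, and let $X_{g,L}$ be the operator on
$\cF$ obtained by the substitution
\begin{equation}\label{eq:symbol}
 P\mapsto P_L,\qquad Z_j\mapsto g_{jm}I,\qquad
 \beta_j\mapsto\sum_{k=1}^dg_{jk}b_k .
\end{equation}

\subsubsection{Step 1: Norms}
Elliptic regularity turns \eqref{eq:known} into rapid decay of the
kernel of $P$ at scale $n^{-1/2}$. Norms can then be computed locally.
Semialgebraicity shows that every limit module is approached along the
full sequence of degrees.

\begin{mainthm}\label{thm:B}
For $X\in\sA$, we have
$\lim_n\|X_n\|=\sup_{(g,L)\in\Lambda(M)}\|X_{g,L}\|$.
\end{mainthm}

\subsubsection{Step 2: Traces}
If $X=P^\perp XP^\perp$, its model at a general point of $V$ has the
form $I\otimes X(x)$, with $X(x)$ a matrix on $L_x^\perp$. The Hilbert
polynomial shows that these points account for the whole leading term of
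the trace.

\begin{mainthm}\label{thm:C}
For $X=P^\perp XP^\perp\in\sA$, we have
$n^{1-\delta}\Tr X_n\to\pi^{1-\delta}\int_V\Tr X(x)\,d\vol(x)$.
\end{mainthm}

\subsubsection{Step 3: The defect column}
When $T$ has positive rank, the generic model of $\beta_j$ vanishes. We
then need an estimate that is uniform up to $W$. Theorem~\ref{thm:D}
provides it in terms of $\gamma$ and a regularity radius. A volume
estimate for that radius leads to \eqref{eq:count}.

Section~\ref{sec:operators} proves the kernel decay. The three steps
occupy Sections~\ref{sec:norms}--\ref{sec:gauss}, and
Section~\ref{sec:examples} contains explicit computations.

\medskip
\noindent\textbf{Notations.} We use the distance
$\dist(x,y)=\arccos|\langle x,y\rangle|$ on $\Pj$, with balls
$\mathbb D(x,t)$. Positive constants $c,C$ may depend on $M$, but not on
the degree or the point. The symbol $\asymp$ means comparability up to
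such constants.

\section{Graded quotients and localized operators}\label{sec:operators}

\subsection{The results used as input}
We use the following three statements.
\begin{enumerate}[label=\textup{(I\arabic*)}]
\item \cite[Theorem A]{DFT} The operators $\beta_j$ are bounded.
\item \cite[Theorem C]{DFT} Consider a compact family of matrices $\Phi$
of fixed size, whose entries are forms of one fixed degree. Suppose that
the Hilbert function of the image is constant on the family. For each
$s>0$ there are $s'>s$ and $C$ with the following property. Every
holomorphic $f\in L^2(|w|<s')$ lying in the analytic image sheaf of
$\Phi(w,1)$ can be written on $|w|<s$ as $\Phi(w,1)u$, with $u$
holomorphic and $\|u\|_{L^2(|w|<s)}\le C\|f\|_{L^2(|w|<s')}$.
\item \cite[Proposition 4.2]{BD} Let $J$ be a polynomial ideal in
finitely many variables. If a function in Fock space is orthogonal to
$J$ and is a locally uniform limit of elements of $J$, then it is zero.
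\end{enumerate}
We also use the elementary compression identity
\cite[Section 2]{DFT}
\begin{equation}\label{eq:compression}
 (n+1)[S_i^*,S_j]|_{Q_n}
 =\big(P^\perp(\delta_{ij}-Z_jZ_i^*)P^\perp-\beta_i^*\beta_j\big)|_{Q_n}.
\end{equation}

\subsection{Kernels}
For a unit vector $x$ and $\xi\in\C^r$, put
$e_{n,x}\xi=\langle z,x\rangle^n\xi$. With $c_n=\binom{n+d}{d}$ and
$f\in H_n$,
\[
 \langle f,e_{n,x}\xi\rangle=\langle f(x),\xi\rangle,\qquad
 \|f\|^2=c_n\int|f(x)|^2\,d\sigma(x).
\]
An operator $X_n:H_n\to H_{n+k}$ has the matrix kernel
$X_n(y,x)\xi=(X_ne_{n,x}\xi)(y)$ with respect to $c_n\,d\sigma$. If
$k=0$, then $\Tr X_n=c_n\int\tr X_n(x,x)\,d\sigma$. We call a sequence
$(X_n)$, with $k$ fixed, \emph{localized} if for every $l$
\[
 \|X_n(y,x)\|\le C_l\,(1+\sqrt n\dist(x,y))^{-l}.
\]
We have $c_n\int(1+\sqrt n\dist(x,y))^{-2d-1}d\sigma(y)\le C$. Hence
localized sequences are bounded, by Schur's test, and their products and
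adjoints are localized.

\begin{proposition}\label{prop:localized}
The operators $Z_j$, $P$ and $\beta_j$ are localized.
\end{proposition}
\begin{proof}
The kernel of $Z_j$ is $y_j\langle y,x\rangle^n$. For the others,
identify $\bigoplus H_n$ with the Fock space on $\C^m$ by matching
normalized monomials. Then $\beta_j=[P,z_j]=Pz_jP^\perp$ and
$\beta_j^*=[\partial_j,P]$. On polynomials, the Leibniz rule gives
\begin{equation}\label{eq:harmonic}
 [\partial_j,\beta_j]=\beta_j^*z_jP^\perp-Pz_j\beta_j^*
 =\beta_j^*\beta_j-\beta_j\beta_j^* .
\end{equation}
Let $D_af(z)=e^{-\langle z,a\rangle-|a|^2/2}f(z+a)$ be the unitary
translation, and put $F(a)=D_aPD_a^*$. The matrix coefficients of $F$
between polynomials are smooth in $a$. Differentiation in $a_j$ or
$\bar a_j$ amounts to taking the commutator with $\partial_j$ or $-z_j$.
By (I1) the first derivatives of $F$ are bounded, and
\eqref{eq:harmonic} reads
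\[
 \sum_j\partial_{a_j}\partial_{\bar a_j}F
 =\sum_j[\partial_{a_j}F,\partial_{\bar a_j}F].
\]
Apply the interior estimates for the Laplacian to the functions
$\langle F(a)u,v\rangle$, uniformly over unit polynomials $u,v$. The
right side is bounded, so $F$ is bounded in $C^{1,1/2}$ for the operator
norm. If $F$ is bounded in $C^{k,1/2}$, the right side is bounded in
$C^{k-1,1/2}$, and Schauder's estimate bounds $F$ in $C^{k+1,1/2}$.
Thus all iterated commutators of $P$ with the $z_j$ and $\partial_j$ are
bounded.

Let $X$ be $P$ or $\beta_j$, let $\xi$ be a constant unit vector, and put
$u=D_aXD_a^*\xi$. Since $\partial_j\xi=0$, the commutator bounds give
$\|\partial^\alpha u\|\le C_\alpha$ for all $\alpha$, uniformly in $a$.
Hence $\|z^\alpha u\|\le C'_\alpha$, and
$|z^\alpha u(z)|e^{-|z|^2/2}\le C'_\alpha$. For the normalized kernels
$k_a=D_a^*1$, this says that
\begin{equation}\label{eq:fockdecay}
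 |\langle Xk_a\xi,k_b\eta\rangle|\le C_l(1+|a-b|)^{-l}|\xi||\eta|.
\end{equation}
Now $k_{\sqrt nx}=\sum_hp_h^{1/2}e_{h,x}$, where $p_h=e^{-n}n^h/h!$ and
$p_n\asymp p_{n+1}\asymp n^{-1/2}$. Take $a=\sqrt ne^{i\theta}x$ and
$b=\sqrt ny$ in \eqref{eq:fockdecay}, and extract the Fourier
coefficient belonging to degree $n$. This gives
\[
 \|X_n(y,x)\|\le C_l\sqrt n\int_0^{2\pi}
   (1+\sqrt n\,|e^{i\theta}x-y|)^{-l-2}\,d\theta .
\]
Let $\theta_0$ minimize $|e^{i\theta}x-y|$. This quantity is at least
$c\dist(x,y)$ and at least $\frac12|e^{i\theta}-e^{i\theta_0}|$. The
assertion follows.
\end{proof}

\section{Step 1: Limit modules and the optimal constant}\label{sec:norms}

\subsection{Limits of the rescaled module}
All the modules $M^{g,t}$ have the same Hilbert function. Since
Grassmannians are compact, every sequence $(g_\nu,t_\nu)$ with
$t_\nu\to0$ has a subsequence converging to a point of $\Lambda(M)$.

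\begin{lemma}\label{lem:modules}
Let $(g_\nu,t_\nu)\to(g,L)$, and put $L_\nu=M^{g_\nu,t_\nu}|_{z_m=1}$.
\begin{enumerate}
\item There are $g'_n\in U(m)$ such that $(g'_n,n^{-1/2})\to(g,L)$ as
$n$ runs through all positive integers.
\item Each $p\in L$ is a limit of dehomogenized elements of
$M^{g_\nu,t_\nu}$ of one fixed degree.
\item Let $f_\nu$ be sections of the analytic sheaves generated by
$L_\nu$, on balls exhausting $\C^d$, and suppose that $f_\nu\to f$
locally uniformly. If $f$ is a polynomial, then $f\in L$. If $f\in\cF$,
then $f\in\overline L$.
\end{enumerate}
\end{lemma}
\begin{proof}
Measure the distance between subspaces by that between their
projections. For fixed $h$, the function
\[
 t\mapsto\min_{g'\in U(m)}\Big(\|g'-g\|
   +\sum_{k\le h}\dist(M^{g',t}_k,\widehat L_k)\Big)
\]
is semialgebraic, hence monotone for small $t>0$. It tends to zero along
$t_\nu$, and therefore as $t\to0$. A diagonal choice proves (i). Part
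(ii) follows from the definition of $L$.

For (iii), choose $h$ so that $M$ and $\widehat L$ are generated in
degrees at most $h$. Choose bases of $M_h^{g_\nu,t_\nu}$ converging to a
basis of $\widehat L_h$. The matrices with these columns, together with
their limit, satisfy the hypothesis of (I2). By (I2) and Montel's
theorem, $f$ is a section of the analytic sheaf generated by $L$. If $f$
is a polynomial, faithful flatness of the analytic local rings gives
$f\in L$.

In general, Cartan's theorem B writes $f$ as a combination of generators
of $L$ with entire coefficients. So $f$ is a locally uniform limit of
elements of $L$. If $f\in\cF$, the same is true of $u=P_L^\perp f$.
Following Shalit \cite{Shalit}, adjoin variables $y_1,\ldots,y_r$. Apply
(I3) to $\sum_iy_iu_i(w)$ and to the ideal generated by the polynomials
$\sum_iy_ip_i(w)$, $p\in L$. It gives $u=0$.
\end{proof}

\subsection{Limits of localized operators}
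Define an isometry $U=U_{n,g}:H_n\to\cF$ as follows. First replace $f$
by $f\circ g$. Then send the normalized monomial proportional to
$w^\alpha z_m^{n-|\alpha|}$ to $w^\alpha/\sqrt{\alpha!}$. This is the
Holstein--Primakoff map. If $f(g(w/\sqrt n,1))=\sum a_\alpha w^\alpha$,
then
\begin{equation}\label{eq:U}
 Uf=\sum_\alpha\Big(\frac{n^{|\alpha|}(n-|\alpha|)!}{n!}\Big)^{1/2}
 a_\alpha w^\alpha ,
\end{equation}
and each factor tends to one. We use the coordinates
\[
 y_n(w)=(1+|w|^2/n)^{-1/2}\,g(w/\sqrt n,1).
\]
For fixed $k$, we have $c_{n+k}\,d\sigma\to\pi^{-d}dw$ locally
uniformly. Also $Ue_{n+k,y_n(w)}\to k_w$ in norm, because these are unit
vectors whose coefficients converge.

A \emph{limit} of a localized sequence $X$ is a weak operator limit
$X_\infty$ of $U_{n_\nu+k,g_\nu}X_{n_\nu}U_{n_\nu,g_\nu}^*$, where
$n_\nu\to\infty$. We often omit $\nu$.

\begin{lemma}\label{lem:limits}
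Let $X$ be localized.
\begin{enumerate}
\item Convergence to a limit $X_\infty$ is strong, and so is that of the
adjoints. Moreover,
$\langle X_n(y_n(v),y_n(w))\xi,\eta\rangle
\to\langle X_\infty k_w\xi,k_v\eta\rangle$.
\item $\limsup_n\|X_n\|$ is the supremum of the norms of the limits of
$X$.
\end{enumerate}
\end{lemma}
\begin{proof}
The kernels converge because the vectors $Ue_{n+k,y_n(w)}$ do. Write
$\|X_ne_{n,y_n(w)}\xi\|^2$ as the integral of the squared kernel. By
localization, the part $|v|>s$ is uniformly small for large $s$. So
these norms converge to $\|X_\infty k_w\xi\|^2$. This gives strong
convergence on a total set. The same argument applies to $X^*$.

In (ii), one inequality is the lower semicontinuity of the norm. For the
other, put $Y=X^*X$ and regard $Y_n$ as an integral operator for
$c_n\,d\sigma$. Let $f$ be a unit eigenvector for $\|Y_n\|$. Fix $s>1$
and set
\[
 \chi_x(y)=(1-\sqrt n\dist(x,y)/s)_+,\qquad
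 a=\int\chi_x(y)^2\,d\sigma(x).
\]
The number $a$ does not depend on $y$, and it is comparable to the
measure of a ball of radius $s/\sqrt n$. Therefore
\[
 1-\frac1a\int\chi_x(y)\chi_x(y')\,d\sigma(x)
 =\frac1{2a}\int(\chi_x(y)-\chi_x(y'))^2\,d\sigma(x)
 \le\frac{Cn\dist(y,y')^2}{s^2}.
\]
By Schur's test,
\[
 \frac1a\int\langle Y_n\chi_xf,\chi_xf\rangle\,d\sigma(x)
 \ge\|Y_n\|-Cs^{-2},\qquad
 \frac1a\int\|\chi_xf\|^2\,d\sigma(x)=1 .
\]
Thus the compression of the integral operator to some ball
$\mathbb D(x_n,s/\sqrt n)$ has norm at least $\|Y_n\|-Cs^{-2}$. Choose
$g_n$ with last column $x_n$. Pass to a subsequence that realizes the
upper limit and has a limit $X_\infty$. On $|v|,|w|\le2s$ the kernels of
$Y_n$ converge boundedly, hence in Hilbert--Schmidt norm. Therefore
$\limsup\|Y_n\|\le\|X_\infty\|^2+Cs^{-2}$. Let $s\to\infty$.
\end{proof}

\begin{proposition}\label{prop:symbol}
If $(g_\nu,n_\nu^{-1/2})\to(g,L)$, then $P,Z_j,\beta_j$ have the limits
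\eqref{eq:symbol} along this sequence. Consequently every $X\in\sA$ has
the limit $X_{g,L}$.
\end{proposition}
\begin{proof}
Adding a fixed integer to $n_\nu$ composes the rescaling with a dilation
tending to the identity, so it does not change $L$. It suffices to
identify subsequential limits. By Lemma~\ref{lem:limits}, a limit $\Pi$
of $P$ is a projection.

Let $p\in L$. Take the approximants of Lemma~\ref{lem:modules}(ii) and
raise their degree to $n_\nu$ with a power of $z_m$. By \eqref{eq:U},
this gives $f_\nu\in M_{n_\nu}$ with $Uf_\nu\to p$. So $\Pi p=p$.
Conversely, let $f_\nu=Pe_{n,y_n(v)}\xi$. The polynomials
\[
 f_\nu(g_\nu(w/\sqrt n,1))=(1+|w|^2/n)^{n/2}P_n(y_n(w),y_n(v))\xi
\]
belong to $L_\nu$, are locally bounded, and converge to $\Pi k_v\xi$. By
Lemma~\ref{lem:modules}(iii), $\Pi k_v\xi\in\overline L$. Hence
$\Pi=P_L$.

For the other operators we work in the coordinates rotated by $g_\nu$.
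For $k\le d$ we have $\sqrt{n+1}\,UZ_k=w_kU$, while $UZ_mU^*$ multiplies
$w^\alpha$ by $(1-|\alpha|/(n+1))^{1/2}$ for $|\alpha|\le n$. Thus
$Z_k\to0$ and $Z_m\to I$. Testing on polynomials shows that $\beta_k$
tends to the form $[P_L,w_k]$, which is therefore bounded. Finally, $Q$
is invariant under the $Z_j^*$, so
\[
 \sum_jB_jZ_j^*P^\perp=P\sum_jZ_jZ_j^*P^\perp=0 .
\]
A limit $b$ of $\beta_m$ thus satisfies $bP_L^\perp=0$. Since
$\beta_m=\beta_mP^\perp$, we get $b=0$. Rotating back gives
\eqref{eq:symbol}. Products pass to the limit by
Lemma~\ref{lem:limits}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Proposition~\ref{prop:symbol}, every limit of $X$ is some $X_{g,L}$.
Lemma~\ref{lem:limits}(ii) then bounds the upper limit. By
Lemma~\ref{lem:modules}(i), each $X_{g,L}$ is a limit along the full
sequence of degrees. Hence $\liminf\|X_n\|\ge\|X_{g,L}\|$.
\end{proof}

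We have $b_k=P_Lb_kP_L^\perp$, and $b_k^*f=P_L^\perp\partial_kf$ for
$f\in L$.

\begin{lemma}\label{lem:generator}
Let $L$ be the tangent cone at $x$. If $L$ has a minimal generator of
degree $h$, then $\|\sum_kb_kb_k^*\|\ge h$. If $x\in W$, then some $b_k$
is nonzero.
\end{lemma}
\begin{proof}
Choose $0\ne f\in L_h$ orthogonal to $\sum_kw_kL_{h-1}$. Then
$\partial_kf\perp L$, so
$\sum\|b_k^*f\|^2=\sum\|\partial_kf\|^2=h\|f\|^2$.

The quotient $\C[w]^r/L$ is the associated graded module $\gr\sT_x$ for
the maximal ideal. If $L$ is generated by a space $E$ of constants, the
map $\cO_x\otimes E^\perp\to\sT_x$ induces an isomorphism of associated
graded modules. It is then bijective, by Nakayama's lemma and Krull's
intersection theorem, and $x\notin W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}\textup{(i)}, except for its last formula]
Apply Theorem~\ref{thm:B} to $X=\sum\beta_j^*\beta_j$, whose model is
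$\sum b_k^*b_k$, and to the right side of \eqref{eq:compression}. Let
$\Sigma$ be the closed union of spectra in the statement. Applied to
$\varphi(X)P^\perp$, the theorem gives
$\|\varphi((n+1)A_n)\|\to\max_\Sigma|\varphi|$ for polynomials
$\varphi$, and hence for continuous $\varphi$. This is Hausdorff
convergence of the spectra. If $W\ne\emptyset$, then $c(M)>0$ by
Lemma~\ref{lem:generator}.
\end{proof}

\section{Step 2: Generic tangent cones and the Weyl law}\label{sec:weyl}

For a component $Y$ of $V$, let $\ell_Y$ be the length of $\sT$ at its
generic point. The next lemma is a form of generic normal flatness
\cite{Hironaka}.

\begin{lemma}\label{lem:generic}
At every point $x$ of a dense Zariski open subset of $Y$, the tangent
cone is $\C[w']\otimes L_x$, where $L_x\subset\C[w'']^r$ is graded of
codimension $\ell_Y$.
\end{lemma}
\begin{proof}
Let $\mathfrak p$ be the ideal sheaf of $Y$. Restrict to the open set
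where $Y$ is smooth, coincides locally with the support, and all the
sheaves $\mathfrak p^k\sT/\mathfrak p^{k+1}\sT$ are locally free on $Y$.
Their ranks add up to $\ell_Y$. Taking fibers at $x$ gives a surjection
from $\C[w'']^r$ onto a graded module of dimension $\ell_Y$. Call its
kernel $L_x$. By right exactness, an element of $L_x$ of degree $k$ is
the $k$th Taylor term of a germ of $M$ lying in $\mathfrak p^k\cO^r$.
So the tangent cone contains $\C[w']\otimes L_x$.

It follows that $\gr\sT_x$ is a quotient of the free $\C[w']$-module
$\C[w']\otimes(\C[w'']^r/L_x)$, which has rank $\ell_Y$. The rank of
$\gr\sT_x$ is the Hilbert--Samuel multiplicity of $\sT_x$. This is also
$\ell_Y$, by the associativity formula \cite[Theorem 14.7]{Matsumura}
and the smoothness of $Y$. The kernel is torsion free of rank zero, so
it vanishes.
\end{proof}

At such a point $b_k=0$ for $k<\delta$, and the remaining $b_k$ act only
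on the variables $w''$. This gives the factorization $I\otimes X(x)$
used in Theorem~\ref{thm:C}.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $K$ be a compact set of points as in Lemma~\ref{lem:generic}, and fix
$s>0$. For large $n$, the points $y_n(0,w'')$ with center $x\in K$ and
$|w''|\le s$ parametrize a normal tube $K_n$ injectively. Its volume
element is $(1+o(1))n^{\delta-m}\,d\vol(x)\,dw''$. Apply
Proposition~\ref{prop:symbol} with $g$ fixed at each $x$. By bounded
convergence,
\[
 n^{1-\delta}c_n\int_{K_n}\tr X_n(y,y)\,d\sigma\longrightarrow
 \pi^{1-\delta}\int_K\int_{|w''|\le s}
 \sum_i\langle X(x)k_{w''}\xi_i,k_{w''}\xi_i\rangle
 \frac{dw''}{\pi^{m-\delta}}\,d\vol(x),
\]
where $(\xi_i)$ is an orthonormal basis of $\C^r$. As $s\to\infty$ and
$K$ exhausts the generic locus, the right side tends to
$\pi^{1-\delta}\int_V\Tr X(x)\,d\vol$.

For $X=P^\perp$, Wirtinger's formula shows that this number is
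$\sum_Y\ell_Y\deg Y/(\delta-1)!$. That is the leading coefficient of the
Hilbert polynomial, so it equals $\lim n^{1-\delta}\Tr P_n^\perp$. Hence
the contribution of $\Pj\setminus K_n$ to $n^{1-\delta}\Tr P^\perp_n$
has an arbitrarily small upper limit. The same holds for $X$, since
$|\tr X_n(y,y)|\le\|X\|\tr P_n^\perp(y,y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}\textup{(ii)}]
Let $X$ be the right side of \eqref{eq:compression}. Its model is
$\sum_{k,l\le d}\bar g_{ik}g_{jl}(\delta_{kl}P_L^\perp-b_k^*b_l)$.
Compressing $[\partial_k,w_l]=\delta_{kl}$ to the
$\partial$-invariant space $L_x^\perp$ shows that $X(x)=C_{ij}(x)$. In
the same way, $\sum\beta_j^*\beta_j$ has the matrix $A(x)$.

Let $\lambda_n$ be $n^{1-\delta}$ times the counting measure of the
singular values of $X|_{Q_n}$. These measures have a common compact
support. Apply Theorem~\ref{thm:C} to $(X^*X)^kP^\perp$, $k\ge0$. It
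shows that $\lambda_n\to\lambda$ weakly, where
$\int\varphi\,d\lambda=\pi^{1-\delta}\int_V\Tr\varphi(|X(x)|)\,d\vol$. By
dominated convergence, as $t\to0$,
\begin{align*}
 t^\delta\,\#\{k:s_k([S_i^*,S_j])>t\}
 &=t^\delta\sum_{n\ge1}n^{\delta-1}
      \lambda_n\big((t(n+1),\infty)\big)+o(1)\\
 &\longrightarrow\int_0^\infty u^{\delta-1}\lambda((u,\infty))\,du
 =\frac1\delta\int s^\delta\,d\lambda(s).
\end{align*}
This is equivalent to the first formula. The same argument for
$\sum\beta_j^*\beta_j$ gives the second, because $s_k(B)^2=s_k(A)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:range}\textup{(ii)}]
On $Y$ we have $\sum_j\Tr C_{jj}(x)=(\delta-1)\ell_Y$. So some Weyl
constant is positive if $\delta\ge2$. If $\delta=1$, the constants all
vanish exactly when the nilpotent matrices $N_j(x)$ are normal, that is,
zero. This is the exceptional case.

In that case a dimension count gives
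$Q_n=\sum_{x\in V}e_{n,x}L_x^\perp$ for large $n$. The summands are
orthogonal up to exponentially small errors, and
$S_j^*e_{n+1,x}\xi=\bar x_je_{n,x}\xi$. So the commutator blocks have
bounded rank and exponentially small norm.
\end{proof}

\section{Step 3: The Gauss map and the defect column}\label{sec:gauss}

\subsection{The regularity radius}
Put $\rho_0=\min(1,1/\gamma)$ off $W$ and $\rho_0=0$ on $W$. Define
\[
 \rho(x)=\inf_y\big(\dist(x,y)+\rho_0(y)\big).
\]
This is a variant of the regularity scale of a harmonic map \cite{CN}.
It is $1$-Lipschitz, positive off $W$, and at most $\rho_0$. The ball
$\mathbb D(x,\rho(x)/2)$ avoids $W$, and $\gamma\le2/\rho(x)$ on it.

\begin{lemma}\label{lem:volume}
We have $\gamma\in L^2(\sigma)$. As $t\to0$, the function
$u(t)=\sigma\{\gamma>1/t\}$ either vanishes or is comparable to
$t^q|\log t|^a$, with a rational $q>2$ and an integer $a\ge0$. Moreover,
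\begin{equation}\label{eq:volume}
 \sigma\{\rho<t\}\le C\big(u(t)+t^{2(m-\kappa)}\big)\qquad(0<t\le2).
\end{equation}
\end{lemma}
\begin{proof}
The subbundle defines a rational map from $\Pj$ to a Grassmannian, with
energy density a constant multiple of $\gamma^2$. Its energy is bounded
by a multiple of the volume of its closed graph, which is finite. The
sets $\{\gamma>1/t\}$ form a bounded semialgebraic family. By
\cite{CLR}, their volume is a polynomial in globally subanalytic
functions of $t$ and their logarithms. Puiseux expansion gives the
stated form of $u$, and $\gamma\in L^2$ forces $q>2$.

It suffices to prove \eqref{eq:volume} for small $t$. The
$3t$-neighborhood of $W$ has measure $O(t^{2(m-\kappa)})$. Suppose that
$x$ lies outside it and $\rho(x)<t$. Then $\gamma(y)>1/t$ for some
$y\in\mathbb D(x,t)$. The Gauss map is holomorphic, hence harmonic, on
$\mathbb D(y,t)$. Put $E=\int_{\mathbb D(y,t)}\gamma^2d\sigma$. The
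small-energy estimate \cite[Theorem 2.2]{Schoen} states that
$E\le\eps_0t^{2d-2}$ implies $\gamma(y)^2\le Ct^{-2d}E$, for fixed
constants $\eps_0,C$. So $E\ge ct^{2d-2}$ in either case. For a small
fixed $c'$, it follows that
\[
 \int_{\mathbb D(x,2t)\cap\{\gamma>c'/t\}}\gamma^2\,d\sigma
 \ge\tfrac c2\,t^{2d-2}.
\]
By Fubini's theorem, the set of such $x$ has measure at most
$Ct^2\int_{\gamma>c'/t}\gamma^2d\sigma$. This is $O(u(t))$ by the first
part.
\end{proof}

\begin{lemma}\label{lem:sections}
There are $h$ and $C$ with the following property. For $x=g(0,1)\notin W$
and a unit vector $\xi\in\ran G(x)$, some $f\in M_h$ satisfies
\[
 f(g(w,1))=\xi+\sum_{1\le|\alpha|\le h}a_\alpha w^\alpha,\qquad
 |a_\alpha|\le C\rho(x)^{-|\alpha|},
\]
and also $|a_\alpha|\le\gamma(x)$ for $|\alpha|=1$.
\end{lemma}
\begin{proof}
First omit the last condition. Suppose that the claim with $h=C=\nu$
fails for $(x_\nu,g_\nu,\xi_\nu)$. Put $t_\nu=\rho(x_\nu)/\log\nu$. Pass
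to a subsequence with $(g_\nu,t_\nu)\to(g,L)$ and $G(x_\nu)\to G_\infty$.
On $|w|<c\log\nu$, the projection $G(g_\nu(t_\nu w,1))$ is within $1/2$
of $G(x_\nu)$. There the subbundle is the graph over $\ran G(x_\nu)$ of a
uniformly bounded holomorphic matrix vanishing at $0$. By the Schwarz
lemma these matrices tend to zero locally uniformly.

Off $W$, the sections of the subbundle are those of the analytic sheaf
generated by $M$. So Lemma~\ref{lem:modules}(iii) puts the constants in
$\ran G_\infty$ into $L$. Approximate an orthonormal basis of them as in
Lemma~\ref{lem:modules}(ii), in a fixed degree $h_0$. The values at $0$
form an almost orthonormal basis of $\ran G(x_\nu)$. A bounded linear
combination gives $f\in M_{h_0}$ with $f(x_\nu)=\xi_\nu$ and
$|a_\alpha|\le C(\log\nu)^{h_0}\rho(x_\nu)^{-|\alpha|}$. After
multiplication by $\langle z,x_\nu\rangle^{\nu-h_0}$, this is a
contradiction for large $\nu$.

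Now let $a_k$ be the coefficient of $w_k$. Differentiating $Gf=f$ gives
$(I-G(x))a_k=(\partial_{w_k}G)\xi$, which has norm at most $\gamma(x)$.
The first part provides a section $f_k$ with value $G(x)a_k$. Subtract
$\sum_kw_kf_k$ from $f$ in the affine chart. This raises $h$ by one and
preserves the form of the bounds.
\end{proof}

\subsection{A pointwise estimate}
For $n\ge1$ and $x\notin W$, put
\[
 \phi(n,x)=\min\Big\{\frac1{\sqrt n},\
   \frac{\gamma(x)}n+\frac1{n^{3/2}\rho(x)^2}\Big\}.
\]

\begin{mainthm}\label{thm:D}
For every $l$,
\begin{equation}\label{eq:kernel}
 \|B_{j,n}(y,x)\|\le C_l\,\phi(n,x)\,(1+\sqrt n\dist(x,y))^{-l}.
\end{equation}
There are $C_0,c>0$ such that, if $n\rho(x)^2\ge C_0$, then
$\|Be_{n,x}\xi\|\ge c\gamma(x)/n$ for some unit vector $\xi$.
\end{mainthm}
\begin{proof}
If $n\rho(x)^2$ is bounded, \eqref{eq:kernel} follows from
Proposition~\ref{prop:localized}. So assume $n\rho(x)^2\ge h+1$.

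The vector $\langle z,x\rangle^{n+1}(I-G(x))\xi$ lies in $Q_{n+1}$ for
all nonzero $x$ off $W$. Differentiate it in $\bar x_j$ and apply $P$.
This gives the exact formula
\begin{equation}\label{eq:exact}
 (n+1)B_j\,e_{n,x}(I-G(x))\xi=P\,e_{n+1,x}\,\dbar_jG(x)\xi .
\end{equation}
Since $P$ is localized, \eqref{eq:kernel} follows on $\ker G(x)$.

For a unit vector $\xi\in\ran G(x)$, take $f$ from
Lemma~\ref{lem:sections} and put
$v=e_{n,x}\xi-\langle z,x\rangle^{n-h}f$. With $\theta=\dist(x,y)$,
\[
 |v(y)|\le\sum_{\alpha\ne0}|a_\alpha|
   \sin^{|\alpha|}\theta\cos^{n-|\alpha|}\theta
 \le C_l\Big(\frac{\gamma(x)}{\sqrt n}+\frac1{n\rho(x)^2}\Big)
   (1+\sqrt n\,\theta)^{-l}.
\]
Now $B_je_{n,x}\xi=(n+1)^{-1/2}\beta_jv$, and $\beta_j$ is localized.
This completes \eqref{eq:kernel}.

The bound on $v$ also gives
\begin{equation}\label{eq:PG}
 \|Pe_{n,x}\xi-e_{n,x}G(x)\xi\|\le\frac{C|\xi|}{\sqrt n\,\rho(x)}
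 \qquad(\xi\in\C^r).
\end{equation}
The subbundle is holomorphic, so $\dbar_jG=G(\dbar_jG)(I-G)$. If
$\gamma(x)>0$, take for $\xi$ a top eigenvector of $\Theta(x)$. The lower
bound follows from \eqref{eq:exact} and \eqref{eq:PG}.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:A}\textup{(i)}]
If $W=\emptyset$, then $\rho$ is bounded below, and $(n+1)B_{j,n}$ is
localized. Consider a limit $Y_j$ of this sequence along centers tending
to $x$. By \eqref{eq:PG}, $P$ has the limit $G(x)$, so
$Y_j=Y_j(I-G(x))$. Applying \eqref{eq:exact} at the points $y_n(w)$ shows
that $Y_j$ is the constant matrix $\dbar_jG(x)$. Thus the limits of
$(n+1)^2A_n$ are the matrices $\Theta(x)$. With a fixed center, each is
reached along the full sequence. Apply Lemma~\ref{lem:limits}(ii).
\end{proof}

\subsection{Counting singular values}
Give the set of pairs $(n,x)$, $n\ge1$, the measure
$\mu=\sum_nc_n\sigma$. Since $\Psi(t/2)\le2^{2m}\Psi(t)$, constant
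changes of the threshold do not affect \eqref{eq:count}.

\begin{proof}[Proof of the upper bound in \eqref{eq:count}]
Suppose first that $G$ is constant, with range $E$. Then
$M\subset R\otimes E$, and $B$ vanishes on $R\otimes E^\perp$. The
projective support of $(R\otimes E)/M$ is $W$. So \eqref{eq:known} gives
$\cN(t)=O(t^{-2\kappa})$, and $B$ has finite rank if $\kappa=0$.

From now on $G$ is not constant, so $\Psi(t)\ge ct^{-m}$. Then
\begin{equation}\label{eq:scaling}
 \Psi(st)\le Cs^{-m}\Psi(t)\qquad(s\ge1,\ st\le2).
\end{equation}
Indeed, the second term of $\Psi$ has this property. The first term has
it if $2\kappa\ge m$, and is dominated by the second otherwise.

If $m=2$, let $M'\supset M$ be the preimage of the torsion submodule of
$T$, with defect column $B'$. Its quotient is locally free on $\Pj^1$.
So $B'_n$ has rank $O(n)$ and norm $O(1/n)$. The dimensions of
$M'_n/M_n$ are bounded, so $B_n-B'_n$ has bounded rank and norm
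$O(n^{-1/2})$. Hence $\cN(t)=O(t^{-2})$, as required.

Let $m\ge3$. If $\phi(n,x)>2t$, then $n<t^{-2}$, and either
$n<\gamma/t$ or $n<t^{-2}(t/\rho)^{4/3}$. Therefore
\[
 \mu\{\phi>2t\}\le C\Psi(t)
   +Ct^{-2m}\int\min(1,t/\rho)^{4m/3}\,d\sigma .
\]
By \eqref{eq:volume}, $\sigma\{\rho<\tau\}\le C\tau^{2m}\Psi(\tau)$. With
\eqref{eq:scaling}, the last term is at most
\[
 C\sum_{j\ge0,\ 2^jt\le2}2^{-4mj/3}\,2^{2mj}\,\Psi(2^jt)\le C\Psi(t).
\]
Thus $\mu\{\phi>t\}\le C\Psi(t)$.

By \eqref{eq:kernel} and Schur's test,
$\|Bf\|^2\le Cc_n\int\phi^2|f|^2d\sigma$ for $f\in H_n$. In positive
degrees we therefore have $A\le C(t^2I+Y)$, where $Y\ge0$ is the Toeplitz
operator with symbol $\phi^2\mathbf 1_{\{\phi>t\}}$. Its trace is
$r\int_{\phi>t}\phi^2d\mu$. The min--max principle gives
\[
 \cN(C't)\le r+\frac r{t^2}\int_{\phi>t}\phi^2\,d\mu
 \le r+C\Psi(t)\sum_{j\ge0}2^{(2-m)j}\le C\Psi(t).\qedhere
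\]
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{eq:count}]
We may assume that $t$ is small. Let $E_t$ be the spectral projection of
$A$ for $(t^2,\infty)$. For a unit vector $v$,
$\langle Av,v\rangle\le t^2+\|Av\|\,\|E_tv\|$. Given a constant $K$, call
$(n,x)$ \emph{admissible} if some unit vector $v=e_{n,x}\xi$ satisfies
\[
 \langle Av,v\rangle\ge2t^2,\qquad\|Av\|\le K\langle Av,v\rangle .
\]
Then $\|E_tv\|\ge1/(2K)$. The trace formula gives
\begin{equation}\label{eq:admissible}
 \cN(t)=\Tr E_t\ge(2K)^{-2}\,\mu\{\text{admissible pairs}\}.
\end{equation}

\emph{The contribution of $W$.} Suppose $\kappa\ge1$. For $x\in W$, the
integrals
\[
 c_n\int_{\mathbb D(x,n^{-1/2})}(n+1)\tr A_n(y,y)\,d\sigma(y)
\]
converge by Proposition~\ref{prop:symbol}. The limit is positive by
Lemma~\ref{lem:generator}, since the vectors $k_w\xi$ with $|w|<1$ are
total. By Egorov's theorem, the integrals are at least $c$ for all
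$n\ge n_0$ and all $x$ in a compact set of smooth points of $W$ of
positive $(2\kappa-2)$-dimensional measure. This set contains the centers
of $cn^{\kappa-1}$ disjoint such balls. The integrand is bounded, so it
is bounded below on a fixed proportion of each ball. Since
$\|A_n\|\le C/n$, these points are admissible, with a fixed $K$, for
$n_0\le n\le ct^{-2}$. By \eqref{eq:admissible},
$\cN(t)\ge ct^{-2\kappa}$.

\emph{The contribution of $G$.} Suppose that $G$ is not constant. We have
$\phi(n,y)\le\min\{n^{-1/2},2/(n\rho(y))\}$, and $\rho$ is
$1$-Lipschitz. Hence
\[
 \phi(n,y)\le\frac4{n\rho(x)}\,(1+\sqrt n\dist(x,y)).
\]
By \eqref{eq:kernel},
$\|A_n(y,x)\|\le C_l\phi(n,x)\phi(n,y)(1+\sqrt n\dist(x,y))^{-l}$. So
$\|Ae_{n,x}\xi\|\le C(n\rho(x))^{-2}$ for unit $\xi$. Fix $\eps>0$ and
put
\[
 \Omega_\tau=\{\gamma>1/\tau,\ \rho\ge\eps\tau\}.
\]
By Theorem~\ref{thm:D}, the pairs with $x\in\Omega_\tau$ and
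$C_0(\eps\tau)^{-2}\le n\le c/(t\tau)$ are admissible, with $K$
depending on $\eps$ but not on $\tau$. For bounded $\tau\ge C_\eps t$,
their measure is at least $c(t\tau)^{-m}\sigma(\Omega_\tau)$.

One choice of $\tau,\eps$ with $\sigma(\Omega_\tau)>0$ gives
$\cN(t)\ge ct^{-m}$. This finishes the proof if $\gamma\in L^m$.
Otherwise $q\le m$ in Lemma~\ref{lem:volume}. If also $q>2(m-\kappa)$,
the second term of $\Psi$ is
$O(t^{q-2m}|\log t|^{a+1})=O(t^{-2\kappa})$, and we are again done.

In the remaining case, \eqref{eq:volume} gives
$\sigma\{\rho<\eps\tau\}\le Cu(\eps\tau)\le u(\tau)/2$ for a small fixed
$\eps$ and all $\tau\le\tau_0$. Thus $\sigma(\Omega_\tau)\ge u(\tau)/2$.
On $\Omega_\tau$ we have $\eps\tau\le\rho<\tau$, so these sets have
bounded overlap as $\tau$ runs through powers of two. Summing over such
$\tau$, we obtain
\[
 \cN(t)\ge ct^{-m}\sum_{C_\eps t\le\tau\le\tau_0}\tau^{-m}u(\tau)
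 \asymp t^{-m}\int\min(\gamma,1/t)^m\,d\sigma .
\]
This completes the proof of Theorem~\ref{thm:A}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:range}\textup{(i)}]
We have $B\in\cS_p$ exactly when $\int_0^1t^{p-1}\Psi(t)\,dt<\infty$.
Where $\gamma>0$, the integral $\int_0^1t^{p-m-1}\min(\gamma,1/t)^m\,dt$
is finite only for $p>m$. For $m<p<2m$ and $\gamma\ge1$, it is comparable
to $\gamma^{2m-p}$. This proves the criterion for $p<2m$.

Since $\kappa\le m-1$ and $\min(\gamma,1/t)^m\le t^{2-m}\gamma^2$, we
always have $\Psi(t)=O(t^{2-2m})$. This gives $B\in\cS_{2m-2,\infty}$ and
covers $p\ge2m$. For nonconstant $G$, the critical exponent is
$\max(2\kappa,m,2m-q)$, where the last entry is omitted if $\gamma$ is
bounded.
\end{proof}

\section{Smoothness, multiplicity, and examples}\label{sec:examples}

\subsection{Values of the optimal constant}
Theorem~\ref{thm:B} also gives the row constant
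\[
 c'(M)=\lim_{n\to\infty}(n+1)\Big\|\sum_jB_{j,n}B_{j,n}^*\Big\|
 =\sup_{\Lambda(M)}\Big\|\sum_kb_kb_k^*\Big\|.
\]

\begin{corollary}
Let $J\subset R$ be a nonzero homogeneous ideal with nonempty projective
scheme $Y$. If $Y$ is smooth, then $c'(J)=1$ and $c(J)$ is the largest
codimension of a component of $Y$. Otherwise $c'(J)\ge2$. If $J=(f)$,
then $c'(J)$ is the largest multiplicity of $f$ at a point of $\Pj$.
\end{corollary}
\begin{proof}
At a singular point the tangent cone is not generated by linear forms.
For a hypersurface, its generator has degree equal to the multiplicity.
So Lemma~\ref{lem:generator} gives the lower bounds for $c'$. Now let
$(g_\nu,t_\nu)\to(g,L)$, with centers $x_\nu\to x$. If $x\notin Y$, then
$1\in L$.

Suppose that $Y$ is smooth at $x$, with local equations
$f_1,\ldots,f_e\in J$ having independent differentials. Then
\[
 t_\nu^{-1}f_i(g_\nu(t_\nu w,1))=t_\nu^{-1}f_i(x_\nu)+l_i(w)+o(1),
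\]
with independent linear forms $l_i$. If a constant term is unbounded,
then $1\in L$. Otherwise $L$ contains the ideal of an affine space of
codimension $e$. By the implicit function theorem, that space is a limit
of the rescaled zero sets, so $L$ equals its ideal. Translations and
rotations act unitarily on $\cF$, so we may take $L=(w_1,\ldots,w_e)$.
There $\sum b_kb_k^*$ is a projection and $\sum b_k^*b_k=eP_L^\perp$.

If $J=(f)$, then $L=(p)$, where $p$ is a limit of the normalized
polynomials $f(g_\nu(t_\nu w,1))$. Let $h$ be the multiplicity of $f$ at
$x$. Some Taylor coefficient of order $h$ at $x_\nu$ stays away from
zero, so $\deg p\le h$. For a polynomial $v$, the Newman--Shapiro identity
\cite{NS} reads
$\|pv\|^2=\sum_\alpha\|(\partial^\alpha p)^*v\|^2/\alpha!$, where the
star denotes the Fock adjoint of multiplication. Applying it to each
$\partial_kp$ gives
\[
 \sum_k\|b_k^*(pv)\|^2\le\sum_k\|(\partial_kp)v\|^2
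 =\sum_\alpha\frac{|\alpha|}{\alpha!}\|(\partial^\alpha p)^*v\|^2
 \le h\|pv\|^2.\qedhere
\]
\end{proof}

The smooth case recovers the limits $1$ and $2$ computed in \cite{DFT}
for a quadric and for the $2\times3$ determinantal ideal. In general
$c(M)$ depends on the Hermitian geometry.

\begin{example}[Two lines]
Let $J$ define two lines in $\Pj^2$ meeting at an angle with cosine
$s\in(0,1)$. Up to translation, the limit ideals are the unit ideal, the
ideal of a line, and the ideal of $\C u\cup\C v$, where $u,v$ are unit
vectors with $\langle u,v\rangle=s$. For the last one, $\sum b_k^*b_k$
vanishes in degree zero. In degree $h\ge1$ it is diagonal in the basis
$\langle w,u\rangle^h\mp\langle w,v\rangle^h$ of $L_h^\perp$, with
eigenvalues
\[
 1\pm\frac{h+1}{s^{-h}+s^{2-h}+\cdots+s^h}.
\]
The fraction decreases with $h$. Hence $c(J)=1+2s/(1+s^2)$, which takes
every value in $(1,2)$.
\end{example}

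\subsection{Fractional exponents and logarithms}

\begin{example}
Let $m=3$, $k\ge3$ and $M=R\cdot(z_1z_3^{k-1},z_2^k)$. Then $W$ consists
of two points. Near $[0:0:1]$,
\[
 \gamma\asymp\frac{|z_2|^k+|z_1||z_2|^{k-1}}{|z_1|^2+|z_2|^{2k}}.
\]
Up to constants, $\gamma>1/t$ means $|z_2|^k<t$ and $|z_1|^2<t|z_2|^k$.
This set has measure comparable to $t^{2+2/k}$. Near $[1:0:0]$ we have
$\gamma\le C/\max(|z_3|,|z_2|^{k/(k-1)})$, which contributes only
$O(t^{4-2/k})$. Therefore $\cN(t)\asymp t^{-(4-2/k)}$.
\end{example}

\begin{example}
Let $m=4$ and let $M\subset R\otimes\C^2$ be generated by the vector
$(z_1,z_2)$. Then $\kappa=2$ and $\gamma\asymp1/\dist(\cdot,W)$. So
$\cN(t)\asymp t^{-4}\log(1/t)$. Here $B\in\cS_p$ for all $p>4$, but
$B\notin\cS_{4,\infty}$: the weak estimate can fail at the true critical
exponent.
\end{example}

\begin{thebibliography}{99}
\bibitem{Arveson} W. Arveson, \emph{$p$-summable commutators in dimension
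$d$}, J. Operator Theory 54 (2005), 101--117.
\bibitem{BG} L. Boutet de Monvel and V. Guillemin, \emph{The spectral
theory of Toeplitz operators}, Princeton University Press, 1981.
\bibitem{BD} C. Bruce and A. Dor-On, \emph{A proof of the
Arveson--Douglas conjecture}, arXiv:2611.37464.
\bibitem{CN} J. Cheeger and A. Naber, \emph{Quantitative stratification
and the regularity of harmonic maps and minimal currents}, Comm. Pure
Appl. Math. 66 (2013), 965--990.
\bibitem{CLR} G. Comte, J.-M. Lion and J.-P. Rolin, \emph{Nature
log-analytique du volume des sous-analytiques}, Illinois J. Math. 44
(2000), 884--888.
\bibitem{DFT} L. Ding, X. Fang and X. Tang, \emph{The homogeneous
Arveson--Douglas theorem}, arXiv:2611.41335.
\bibitem{DFT2} L. Ding, X. Fang and X. Tang, \emph{Essential normality
and Schatten estimates for polynomial submodules of the Drury--Arveson
shift}, arXiv:2612.05981.
\bibitem{Douglas} R. G. Douglas, \emph{A new kind of index theorem}, in:
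Analysis, geometry and topology of elliptic operators, World Scientific,
2006, 369--382.
\bibitem{EE} M. Engli\v s and J. Eschmeier, \emph{Geometric
Arveson--Douglas conjecture}, Adv. Math. 274 (2015), 606--630.
\bibitem{EGZ} M. Engli\v s, K. Guo and G. Zhang, \emph{Toeplitz and
Hankel operators and Dixmier traces on the unit ball of $\C^n$}, Proc.
Amer. Math. Soc. 137 (2009), 3669--3678.
\bibitem{GuoWang} K. Guo and K. Wang, \emph{Essentially normal Hilbert
modules and $K$-homology}, Math. Ann. 340 (2008), 907--934.
\bibitem{Hironaka} H. Hironaka, \emph{Resolution of singularities of an
algebraic variety over a field of characteristic zero, I}, Ann. of Math.
79 (1964), 109--203.
\bibitem{Matsumura} H. Matsumura, \emph{Commutative ring theory},
Cambridge University Press, 1986.
\bibitem{NS} D. J. Newman and H. S. Shapiro, \emph{Certain Hilbert spaces
of entire functions}, Bull. Amer. Math. Soc. 72 (1966), 971--977.
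\bibitem{RRS} V. Rabinovich, S. Roch and B. Silbermann, \emph{Limit
operators and their applications in operator theory}, Birkh\"auser, 2004.
\bibitem{Schoen} R. Schoen, \emph{Analytic aspects of the harmonic map
problem}, in: Seminar on nonlinear partial differential equations, MSRI
Publ. 2, Springer, 1984, 321--358.
\bibitem{Shalit} O. M. Shalit, \emph{Stable polynomial division and
essential normality of graded Hilbert modules}, J. Lond. Math. Soc. 83
(2011), 273--289.
\end{thebibliography}
\end{document}
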